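\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\thet}{th}
\DeclareMathOperator{\vp}{vp}
\DeclareMathOperator{\fvp}{fvp}
\DeclareMathOperator{\thab}{thab}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[The non-commutative sandwich theorem]{A short proof of the sandwich theorem
for non-commutative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
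We give a short proof of the quantum Sandwich Theorem of Boreland, Todorov and Winter.
It is based on the fact that the norm of a positive matrix is at most its trace, with
equality in rank one. The same fact yields their sandwich theorem for clique projections
and identifies the classical convex bodies that underlie both results. Their capacity
bound follows directly. The Birkhoff--von Neumann theorem, the duality theorem for theta
bodies and the minimax theorem, used in the original treatment, are not needed.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

Shannon \cite{shannon} showed that error-free communication over a noisy channel is
governed by the independence numbers of the powers of a graph $G$, and Lov\'asz \cite{lo}
bounded their growth by his parameter $\theta(G)$. Gr\"otschel, Lov\'asz and Schrijver
\cite{gls} (see also \cite{knuth}) realised $\theta(G)$ as the maximum of a linear
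functional on a convex body, which they placed between the vertex packing polytope of $G$
and its fractional relaxation:
\begin{equation}\label{eq_cl}
\vp(G)\subseteq \thab(G)\subseteq \fvp(G).
\end{equation}

For a quantum channel, the role of $G$ passes to an operator system
$\cl S\subseteq M_d$, the \emph{non-commutative graph} of Duan, Severini and Winter
\cite{dsw}. Boreland, Todorov and Winter \cite{btw} attached to $\cl S$ analogues of the
three sets in (\ref{eq_cl}). Their main result \cite[Theorem 4.7]{btw} is the quantum
Sandwich Theorem
\begin{equation}\label{eq_main}
\ap(\cl S)\subseteq \thet(\cl S)\subseteq \fp(\cl S)^{\sharp}.
\end{equation}
They also proved that (\ref{eq_main}) reduces to (\ref{eq_cl}) on the diagonal when
$\cl S$ comes from a graph, obtained a companion chain with a different middle term
(their first sandwich theorem), and deduced a bound on the zero-error capacity. The
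underlying theory of convex corners was continued in \cite{btw2}, and Stahlke
\cite{stahlke} proved a sandwich theorem for a different theta body. We know of no proof
of (\ref{eq_main}) other than that of \cite{btw}.

The purpose of this note is to simplify that proof, along with those of the accompanying
results. In \cite{btw}, the first inclusion in (\ref{eq_main}) is proved by converting an
abelian projection into an independent set of vectors, computing the pairwise overlaps of
the corresponding channel outputs, and separating the supports of these outputs. Here we
do not examine the outputs at all. We write the image of the projection as $RR^*$ and
observe that $R^*R$ is a positive matrix over a commutative algebra, so that its norm is
bounded by its trace. For the second inclusion we keep the test channel of \cite{btw},
but read the conclusion from one entry of its output, which makes the dual description of
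$\thet(\cl S)$ in \cite[Lemma 4.1]{btw} unnecessary. The proof consists of two paragraphs
and needs no lemma.

The saving is larger in the accompanying results. We show that the product of an abelian
projection and a clique projection has rank at most one. This replaces the three-case
analysis in \cite[Theorem 3.13]{btw}, and it also replaces the doubly stochastic matrices
and the Birkhoff--von Neumann theorem in the identification of the two polytopes
\cite[Theorem 3.5]{btw}. The identification of the theta body \cite[Theorem 4.5]{btw}
relied on the duality theorem of \cite{gls}; we use instead a normalisation trick of
Cabello, Severini and Winter \cite{csw}.

Section \ref{s_def} fixes the terminology. Section \ref{s_first} treats the first sandwich
theorem and the polytopes. Section \ref{s_lc} treats the theta body and proves
(\ref{eq_main}) as Theorem \ref{th_main}; that proof depends only on Section \ref{s_def}
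and the definition of $\thet(\cl S)$. The capacity bound is derived in Section
\ref{s_cap}, and Section \ref{s_oq} records what our method leaves open. All theorems
below, and the definitions of the non-commutative corners, are due to \cite{btw}. No
result of that paper is used in the proofs.


\section{Definitions and elementary facts}\label{s_def}

Throughout, $H = \bb{C}^d$ has standard basis $(e_x)_{x\in [d]}$, where
$[d] = \{1,\dots,d\}$, and $M_d^+$ is the cone of positive operators on $H$. For a vector
$\eta$, the symbol $\eta^*$ stands for the functional
$\zeta\mapsto\langle\zeta,\eta\rangle$. Projections are orthogonal, and
$Q^{\perp} = I - Q$.

The norm of a positive matrix $B$ is its largest eigenvalue and the trace is the sum of
its eigenvalues. Hence
\begin{equation}\label{eq_nt}
\|B\|\leq \Tr(B), \ \mbox{ with equality if } \rank(B)\leq 1.
\end{equation}
In particular, for projections $P$ and $Q$,
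\begin{equation}\label{eq_pq}
\rank(PQ)\leq 1 \ \Longrightarrow \ \Tr(PQ) = \Tr(PQP) = \|PQP\|\leq 1.
\end{equation}
By the spectral theorem, an abelian C*-subalgebra of $M_d$ is diagonal in some orthonormal
basis, so we may regard it as an algebra of functions on $[d]$. An $m$ by $m$ block matrix
with entries in this algebra is then an $M_m$-valued function, and as an operator it is
the direct sum of its values.

An \emph{operator system}, or \emph{non-commutative graph}, is a selfadjoint subspace
$\cl S\subseteq M_d$ with $I\in\cl S$.

\begin{definition}\label{d_proj}
Let $\cl S\subseteq M_d$ be an operator system. A projection $P\in M_d$ is

(i) \ \ \emph{$\cl S$-abelian} if $P\cl SP$ lies in an abelian C*-subalgebra of $M_d$;

(ii) \ \emph{$\cl S$-full} if $PM_dP\subseteq \cl S$;

(iii) \emph{$\cl S$-clique} if $PH$ has an orthonormal basis $(\eta_i)$ with
$\eta_i\eta_j^*\in\cl S$ for all $i\neq j$.
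\end{definition}

A \emph{convex corner} is a non-empty closed convex set $\cl A\subseteq M_d^+$ that
contains every positive operator dominated by one of its elements. An example is the
\emph{anti-blocker}
$$\cl B^{\sharp} = \{T\in M_d^+ : \Tr(TB)\leq 1 \mbox{ for all } B\in\cl B\}$$
of any non-empty set $\cl B\subseteq M_d^+$. We write $\ap(\cl S)$ (resp. $\fp(\cl S)$,
$\cp(\cl S)$) for the set of positive operators dominated by an element of the closed
convex hull of the $\cl S$-abelian (resp. $\cl S$-full, $\cl S$-clique) projections. Full
projections are clique projections, so $\fp(\cl S)\subseteq\cp(\cl S)$.

\begin{remark}\label{r_gen}
{\rm
By definition, a convex corner contains one of these three sets as soon as it contains
the corresponding projections. Applying this to the corner $\{T\}^{\sharp}$, we see that
$T\in M_d^+$ lies in $\fp(\cl S)^{\sharp}$ (resp. $\cp(\cl S)^{\sharp}$) as soon as
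$\Tr(TQ)\leq 1$ for all $\cl S$-full (resp. $\cl S$-clique) projections $Q$.
}
\end{remark}

Let $G$ be a graph with vertex set $[d]$ and complement $G^c$. We write $x\sim y$ if $x$
and $y$ are adjacent, and $x\simeq y$ if they are adjacent or equal. The operator system
of $G$ is $\cl S_G = {\rm span}\{e_xe_y^* : x\simeq y\}$. Let $\cl D_d$ be the algebra of
diagonal matrices, whose elements we also write as tuples $(t_x)$, and let $\Delta(T)$ be
the diagonal part of $T\in M_d$. For $F\subseteq [d]$, put $P_F = \sum_{x\in F}e_xe_x^*$.
An \emph{orthogonal labelling (o.l.)} of $G$ is a family $(a_x)_{x\in[d]}$ of unit vectors
in a finite dimensional complex Hilbert space, with $a_x\perp a_y$ whenever
$x\not\simeq y$. The sets in (\ref{eq_cl}) are
\begin{align*}
\vp(G) & = \conv\{P_F : F \mbox{ is independent in } G\},\\
\thab(G) & = \Big\{(t_x)\in \cl D_d^+ : \sum\nolimits_x t_x a_xa_x^*\leq I
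\mbox{ for every o.l. } (a_x) \mbox{ of } G\Big\},\\
\fvp(G) & = \{T\in\cl D_d^+ : \Tr(TP_F)\leq 1 \mbox{ for every clique } F \mbox{ of } G\}.
\end{align*}

\begin{remark}\label{r_vp}
{\rm
Subsets of independent sets are independent, so $\vp(G)$ is stable under replacing a
coordinate by zero. By convexity, it is stable under lowering a coordinate to any
non-negative value. Thus $\{T\in M_d^+ : \Delta(T)\in\vp(G)\}$ is a convex corner.
}
\end{remark}

We say that a set $\cl A\subseteq M_d^+$ \emph{quantises} a set $\cl C\subseteq\cl D_d^+$
if $\Delta(\cl A) = \cl D_d\cap\cl A = \cl C$. Since
$\cl D_d\cap \cl A\subseteq\Delta(\cl A)$, this amounts to the inclusions
$\Delta(\cl A)\subseteq\cl C\subseteq\cl A$.


\section{The first sandwich theorem}\label{s_first}

An independent set and a clique of a graph share at most one vertex. Both theorems of this
section come from the operator form of this observation.

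\subsection{Abelian and clique projections}\label{ss_rank}

\begin{lemma}\label{l_rank}
Let $\cl S\subseteq M_d$ be an operator system. If $P$ is an $\cl S$-abelian projection
and $Q$ is an $\cl S$-clique projection, then $\rank(PQ)\leq 1$.
\end{lemma}

\begin{proof}
Let $(\eta_i)$ be a basis of $QH$ as in Definition \ref{d_proj} (iii). The vectors
$u_i = P\eta_i$ span the range of $PQ$. For $i\neq j$, the operator
$u_iu_j^* = P\eta_i\eta_j^*P$ lies in an abelian C*-algebra and hence commutes with its
adjoint. This says that $\|u_j\|^2u_iu_i^* = \|u_i\|^2u_ju_j^*$, so the non-zero vectors
$u_i$ are all proportional.
\end{proof}

\begin{theorem}\label{th_first}
For every operator system $\cl S\subseteq M_d$,
$$\ap(\cl S)\subseteq\cp(\cl S)^{\sharp}\subseteq\fp(\cl S)^{\sharp}.$$
\end{theorem}

\begin{proof}
The first inclusion follows from Lemma \ref{l_rank}, (\ref{eq_pq}) and Remark \ref{r_gen}.
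The second holds because $\fp(\cl S)\subseteq\cp(\cl S)$.
\end{proof}

\subsection{The vertex packing polytopes}\label{ss_vp}

\begin{lemma}\label{l_vp}
Let $G$ be a graph on $[d]$ and $P\in M_d$ be a projection such that $Pe_x$ and $Pe_y$ are
linearly dependent whenever $x\sim y$. Then $\Delta(P)\in\vp(G)$.
\end{lemma}

\begin{proof}
We have $\Delta(P) = (p_x)$, where $p_x = \|Pe_x\|^2$. Sort the vertices with $p_x > 0$
into classes according to the line spanned by $Pe_x$. By assumption, no edge joins two
different classes. For each class $C$ we have $\rank(PP_C) = 1$, so
$\sum_{x\in C}p_x = \Tr(PP_C)\leq 1$ by (\ref{eq_pq}). We may therefore select at random
at most one vertex from each class, taking $x$ with probability $p_x$. The selected
vertices form an independent set $F$, and the expectation of $P_F$ is $\Delta(P)$.
\end{proof}

\begin{theorem}\label{th_vp}
Let $G$ be a graph on $[d]$. Then

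(i) \ \ $\ap(\cl S_G)$ quantises $\vp(G)$;

(ii) \ $\cp(\cl S_G)$ and $\fp(\cl S_G)$ quantise $\vp(G^c)$;

(iii) $\cp(\cl S_G)^{\sharp}$ and $\fp(\cl S_G)^{\sharp}$ quantise $\fvp(G)$.
\end{theorem}

\begin{proof}
(i)-(ii)
If $F$ is independent then $P_F\cl S_GP_F\subseteq\cl D_d$, so $P_F$ is $\cl S_G$-abelian.
If $F$ is a clique then $P_F$ is $\cl S_G$-full. Hence $\vp(G)\subseteq\ap(\cl S_G)$ and
$\vp(G^c)\subseteq\fp(\cl S_G)\subseteq\cp(\cl S_G)$.

Let $P$ be an $\cl S_G$-abelian and $Q$ an $\cl S_G$-clique projection. Taking
$F = \{x,y\}$ above, we obtain from Lemma \ref{l_rank} that $PP_{\{x,y\}}$ has rank at
most one if $x\sim y$, and that $QP_{\{x,y\}} = (P_{\{x,y\}}Q)^*$ has rank at most one if
$x\not\simeq y$. Lemma \ref{l_vp} gives $\Delta(P)\in\vp(G)$ and $\Delta(Q)\in\vp(G^c)$.
By Remarks \ref{r_gen} and \ref{r_vp}, $\Delta(\ap(\cl S_G))\subseteq\vp(G)$ and
$\Delta(\cp(\cl S_G))\subseteq\vp(G^c)$.

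(iii)
If $T\in\fvp(G)$ and $B\in\cp(\cl S_G)$ then $\Tr(TB) = \Tr(T\Delta(B))\leq 1$ by (ii).
Thus $\fvp(G)\subseteq\cp(\cl S_G)^{\sharp}\subseteq\fp(\cl S_G)^{\sharp}$. If
$T\in\fp(\cl S_G)^{\sharp}$ then $\Tr(\Delta(T)P_F) = \Tr(TP_F)\leq 1$ for every clique
$F$, that is, $\Delta(T)\in\fvp(G)$.
\end{proof}


\section{The Lov\'asz corner}\label{s_lc}

\subsection{Definition and the classical case}\label{ss_def}

A \emph{quantum channel} on $M_d$ is a map of the form
$\Phi(T) = \sum_{p=1}^m A_pTA_p^*$, where the \emph{Kraus operators} $A_p$ map $H$ into a
finite dimensional Hilbert space $K$ and satisfy $\sum_{p}A_p^*A_p = I$. For an operator
system $\cl S\subseteq M_d$, let $\mathfrak{C}(\cl S)$ consist of the channels, with
arbitrary $K$, such that $A_p^*A_q\in\cl S$ for all $p,q$. (The span of these products
does not depend on the choice of Kraus operators \cite{dsw}.) Put
$$\thet(\cl S) = \{T\in M_d^+ : \Phi(T)\leq I \mbox{ for all }
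\Phi\in\mathfrak{C}(\cl S)\}.$$
Channels are positive linear maps, so $\thet(\cl S)$ is a convex corner.

In the next proof, the channel in the first paragraph is the one from
\cite[Lemma 4.3]{btw}. The second paragraph adapts to density matrices the passage from
projections to vectors in \cite{csw}.

\begin{theorem}\label{th_thab}
Let $G$ be a graph on $[d]$. Then $\thet(\cl S_G)$ quantises $\thab(G)$.
\end{theorem}

\begin{proof}
Let $T\in\thet(\cl S_G)$ and let $(a_x)$ be an o.l.\ of $G$. The operators
$A_x = a_xe_x^*$ satisfy $A_x^*A_y = \langle a_y,a_x\rangle e_xe_y^*$, and so define a
channel in $\mathfrak{C}(\cl S_G)$. Therefore
$\sum_x\langle Te_x,e_x\rangle a_xa_x^*\leq I$, which shows that $\Delta(T)\in\thab(G)$.

Conversely, let $T = (t_x)\in\thab(G)$, let $\Phi\in\mathfrak{C}(\cl S_G)$ have Kraus
operators $A_p : H\to K$, and let $c\in K$ be a unit vector. The positive operator
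$\rho_x = \Phi(e_xe_x^*)$ has trace one, so $\rho_x^2\leq\rho_x$ by (\ref{eq_nt}). If
$x\not\simeq y$ then $e_x^*A_p^*A_qe_y = 0$ for all $p,q$, so $\rho_x\rho_y = 0$. We thus
obtain an o.l.\ of $G$ in $K\oplus H$ by letting $a_x = \rho_xc/\|\rho_xc\|\in K$ if
$\rho_xc\neq 0$, and $a_x = e_x\in H$ otherwise. In the former case,
$$|\langle a_x,c\rangle|^2
= \frac{\langle\rho_xc,c\rangle^2}{\langle\rho_x^2c,c\rangle}
\geq\langle\rho_xc,c\rangle,$$
while in the latter $\langle\rho_xc,c\rangle = 0$. Hence
$$\langle\Phi(T)c,c\rangle = \sum_x t_x\langle\rho_xc,c\rangle
\leq\sum_x t_x|\langle a_x,c\rangle|^2\leq 1,$$
and $T\in\thet(\cl S_G)$.
\end{proof}

\subsection{The main sandwich theorem}\label{ss_main}

\begin{theorem}\label{th_main}
For every operator system $\cl S\subseteq M_d$,
$$\ap(\cl S)\subseteq\thet(\cl S)\subseteq\fp(\cl S)^{\sharp}.$$
\end{theorem}

\begin{proof}
Let $P$ be an $\cl S$-abelian projection and let $\Phi\in\mathfrak{C}(\cl S)$ have Kraus
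operators $A_1,\dots,A_m$. The row operator $R = (A_1P,\dots,A_mP)$ satisfies
$$RR^* = \Phi(P) \ \ \mbox{ and } \ \ R^*R = (PA_p^*A_qP)_{p,q=1}^m.$$
The entries of $R^*R$ lie in an abelian C*-algebra, so $R^*R$ is a function whose values
are positive $m$ by $m$ matrices. Its pointwise trace is
$\sum_p PA_p^*A_pP = P$, a function bounded by $1$. By (\ref{eq_nt}),
$\|\Phi(P)\| = \|R^*R\|\leq 1$. Thus $P\in\thet(\cl S)$.

Let $Q$ be an $\cl S$-full projection and $(\eta_i)$ be an orthonormal basis of $QH$. Take
as Kraus operators $\eta_i^* : H\to\bb{C}$ and $Q^{\perp} : H\to H$, viewed as maps into
$\bb{C}\oplus H$. The products $A_p^*A_q$ are $\eta_i\eta_j^*$, $0$ and $I - Q$, all of
which lie in $\cl S$, and $\sum_i\eta_i\eta_i^* + Q^{\perp} = I$. So the map
$$T\mapsto\Tr(TQ)\oplus Q^{\perp}TQ^{\perp}$$
belongs to $\mathfrak{C}(\cl S)$, whence $\Tr(TQ)\leq 1$ for every $T\in\thet(\cl S)$.
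Both inclusions now follow from Remark \ref{r_gen}.
\end{proof}

Let $\alpha(\cl S)$, $\theta(\cl S)$ and $\varphi(\cl S)$ be the suprema of the trace over
$\ap(\cl S)$, $\thet(\cl S)$ and $\fp(\cl S)^{\sharp}$, respectively. The first is the
largest rank of an $\cl S$-abelian projection, called the \emph{independence number} of
$\cl S$; the last may be infinite. Taking suprema in Theorem \ref{th_main} gives its
numerical form.

\begin{corollary}\label{c_num}
For every operator system $\cl S\subseteq M_d$, we have
$\alpha(\cl S)\leq\theta(\cl S)\leq\varphi(\cl S)$.
\end{corollary}

\noindent{\bf Remarks. (i) }
By Theorems \ref{th_vp} and \ref{th_thab}, intersecting the chain of Theorem \ref{th_main}
for $\cl S = \cl S_G$ with $\cl D_d$ gives exactly (\ref{eq_cl}). No result from
\cite{gls} has been assumed.

\smallskip

{\bf (ii) }
The bound on a positive block matrix with commuting entries by the sum of its diagonal
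blocks is not new: it is an elementary case of the reduction criterion for separable
states \cite{hh}. Bounds of this type are combined with the exchange of $RR^*$ and $R^*R$
in \cite{bll}, for example. The matrix $(A_p^*A_q)$ appears in \cite[Subsection 6.3]{btw},
in a proof of continuity.

\smallskip

{\bf (iii) }
The first paragraph of the proof of Theorem \ref{th_main} does not split $P$ into rank one
projections. With the Gelfand representation in place of diagonalisation, it applies
unchanged to channels with finitely many Kraus operators on an arbitrary Hilbert space.
There the basis of independent vectors used in \cite{btw} need not exist, as one sees by
taking $P = I$ and $\cl S = L^{\infty}[0,1]$ acting on $L^2[0,1]$.


\section{The capacity bound}\label{s_cap}

The \emph{Shannon capacity} \cite{dsw} of an operator system $\cl S$ is
$c_0(\cl S) = \lim_{n\to\infty}\alpha(\cl S^{\otimes n})^{1/n}$. Writing
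$\Phi^*(\sigma) = \sum_p A_p^*\sigma A_p$ for the adjoint of a channel, let
$$\hat{\theta}(\cl S) = \inf\left\|\Phi^*(\sigma)^{-1}\right\|,$$
where the infimum runs over all $\Phi\in\mathfrak{C}(\cl S)$ and $\sigma\geq 0$ such that
$\Tr(\sigma)\leq 1$ and $\Phi^*(\sigma)$ is invertible. The following bound is obtained in
\cite[Section 5]{btw} by way of the minimax theorem. Lov\'asz's original argument
\cite{lo} gives it directly.

\begin{theorem}\label{th_cap}
For every operator system $\cl S\subseteq M_d$ and every $n\in\bb{N}$,
$$\alpha(\cl S^{\otimes n})\leq\theta(\cl S^{\otimes n})\leq\hat{\theta}(\cl S)^n.$$
In particular, $\theta(\cl S)\leq\hat{\theta}(\cl S)$ and
$c_0(\cl S)\leq\hat{\theta}(\cl S)$.
\end{theorem}

\begin{proof}
The first inequality is contained in Corollary \ref{c_num}. Let $\Phi$ and $\sigma$ be as
above and put $\lambda = \|\Phi^*(\sigma)^{-1}\|$. Then $I\leq\lambda\Phi^*(\sigma)$, and
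hence $I\leq\lambda^n\Phi^*(\sigma)^{\otimes n}$. Tensoring Kraus operators shows that
$\Phi^{\otimes n}\in\mathfrak{C}(\cl S^{\otimes n})$. So, for
$T\in\thet(\cl S^{\otimes n})$,
$$\Tr(T)\leq\lambda^n\Tr\left(T\,\Phi^*(\sigma)^{\otimes n}\right)
= \lambda^n\Tr\left(\Phi^{\otimes n}(T)\,\sigma^{\otimes n}\right)\leq\lambda^n.$$
It remains to take the supremum over $T$ and the infimum over $\Phi$ and $\sigma$.
\end{proof}

\noindent{\bf Remark. }
The identity channel and $\sigma = \frac{1}{d}I$ give $\hat{\theta}(\cl S)\leq d$. As
observed in \cite{btw}, this shows that $\hat{\theta}$ can improve on the bound of
\cite{dsw}, whose value at $\cl S = \bb{C}I\subseteq M_d$ is $d^2$.


\section{An open question}\label{s_oq}

The proof of Theorem \ref{th_cap} uses a single pair $(\Phi,\sigma)$, whereas
$\thet(\cl S)$ is cut out by all such pairs together. Our arguments do not decide whether
anything is lost in this way, and so they leave open \cite[Question 7.1]{btw}:

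\begin{question}
Can the inequality $\theta(\cl S)\leq\hat{\theta}(\cl S)$ be strict?
\end{question}


\end{document}
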